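\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\ONE{\mathbf{1}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\BMO{\mathrm{BMO}}

\begin{document}

\title[Direct and inverse theorems for the Newtonian kernel]
{Direct and Inverse Theorems for Nonlinear Approximation from Shifts of the Newtonian Kernel on Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the rates of nonlinear $n$-term approximation of harmonic functions by potentials of point masses
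that have a bounded number of poles in each Whitney ball outside the domain.
The domain is any bounded Lipschitz, or even chord-arc, domain in $\RR^d$,
and the error is measured in a Hardy, BMO, Bergman, or Sobolev norm.
For the last two, fractal boundaries are allowed.
We prove a Jackson estimate in terms of harmonic Besov spaces and show that unrestricted poles cannot improve it.
We then prove for these potentials the matching Bernstein inequality,
of the form conjectured on the ball by Ivanov and Petrushev.
It holds for all exponents outside an explicit discrete set and fails on that set.
The proof rests on a three balls inequality for harmonic functions with poles,
in which the exponent is independent of the number of poles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Let $\Omega$ be a bounded domain in $\RR^d$, $d\ge2$.
Let $\Gamma$ be the Newtonian kernel, that is, the multiple of $|x|^{2-d}$ (of $\ln|x|$ if $d=2$)
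whose Laplacian is the unit mass at the origin.
We write $\cN_n$ for the set of all potentials
\begin{equation}\label{lin-comb}
G(x)=g_0+\sum_{y\in Y}g_y\Gamma(x-y),
\qquad Y\subset\RR^d\setminus\overline\Omega,\quad \#Y\le n,\quad g_0,g_y\in\CC.
\end{equation}
These are the point mass models of Geodesy and the trial functions of the Method of Fundamental Solutions.
Our purpose is to determine which harmonic functions on $\Omega$ they approximate at a given rate.

For rational approximation on the disc the answer is classical:
the rates are governed by Besov smoothness.
This is due to Peller and Semmes in BMO (see \cite[Chapter~6]{Pel}) and to Pekarskii \cite{Pek} in the Hardy spaces.
Ivanov and Petrushev began the corresponding theory for the Newtonian kernel.
They proved a direct (Jackson) estimate on the ball, in the Hardy spaces \cite{IP1} and later in BMO \cite{IP2}.
In both papers they conjectured a companion Bernstein inequality, with the aim of a complete characterization of the rates.
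Their method depends on spherical harmonics and on special kernels on the sphere.

We obtain such a characterization on nonsmooth domains, for potentials whose poles do not cluster.
Normalize $\operatorname{diam}\Omega=1$ and put
$$
\delta(x):=\dist(x,\partial\Omega),\quad x\in\RR^d,
\qquad \Omega^e:=\{y\notin\overline\Omega:\delta(y)\le1\}.
$$
We call a set $Y\subset\Omega^e$ \emph{$m$-sparse} if every ball $B(x,\delta(x)/2)$ contains at most $m$ of its points.
We denote by $\cN_{n,m}$ the set of potentials \eqref{lin-comb} with $m$-sparse $Y$.
For a space $X$ of harmonic functions on $\Omega$ we set
$$
E_n(U)_X:=\inf_{G\in\cN_n}\|U-G\|_X,
\qquad
E_{n,m}(U)_X:=\inf_{G\in\cN_{n,m}}\|U-G\|_X.
$$
The poles of $G\in\cN_{n,m}$ may lie arbitrarily close to the boundary and at arbitrarily many scales.
Any $m$ of them may merge, and the coefficients are unrestricted.

We describe our results for the Hardy space $H^p(\Omega)$, $0<p<\infty$, on a Lipschitz domain.
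Let $s>0$ and $1/\tau=s/(d-1)+1/p$, and let $B^s_\tau(\Omega)$ be the harmonic Besov space.
By Theorem~\ref{thm:Jackson} there is $m_0$ such that
\begin{equation}\label{Jackson-0}
E_n(U)_{H^p}\le E_{n,m_0}(U)_{H^p}\le cn^{-s/(d-1)}\|U\|_{B^s_\tau},\quad n\ge1.
\end{equation}
By Theorem~\ref{thm:sharp} this order is exact on the unit ball of $B^s_\tau$, even for $E_n$.
Suppose now that $(d-1)/p\notin\{d-2,d-1,d,\dots\}$.
Then Theorem~\ref{thm:Bernstein} gives, for every $m$,
\begin{equation}\label{Bernstein-0}
\|G\|_{B^s_\tau}\le C(m)\,n^{s/(d-1)}\|G\|_{H^p},\quad G\in\cN_{n,m}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, identifies all the approximation spaces. In particular, for $m\ge m_0$,
\begin{equation}\label{char-0}
U\in B^s_\tau(\Omega)\quad\Longleftrightarrow\quad
\sum_{n\ge1}\big(n^{s/(d-1)}E_{n,m}(U)_{H^p}\big)^\tau\frac1n<\infty .
\end{equation}

Some comments on the scope of these results follow.

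(1) The same theorems hold in BMO and in the Bergman and Sobolev norms.
For $d\ge3$ they include the energy norm, as well as an analogue of the theorem of Peller and Semmes:
for large $m$, $\{E_{n,m}(U)_{\BMO}\}\in\ell^\tau$ if and only if $U\in B^{(d-1)/\tau}_\tau(\Omega)$.
On the ball, our Jackson estimate recovers the main theorems of \cite{IP1,IP2}.

(2) The frame of \cite{IP1} has an $m$-sparse set of poles, once the steps of its finite differences are small.
Hence \eqref{Bernstein-0} applies to the approximants used there.

(3) Neither hypothesis in \eqref{Bernstein-0} can be dropped in general; see \S\ref{s7_3}.
For $p>1$ the only excluded exponent is $p=(d-1)/(d-2)$.
Similar exceptional exponents occur for rational functions on an interval \cite{PS}.
Nielsen \cite{N} has shown that merging centers destroy the analogous inequality for Gaussian and rational kernels.

(4) The known Bernstein inequalities for radial kernels, such as \cite{MNPW},
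involve the smallest distance between the centers and not their number.
Direct $n$-term estimates for scattered shifts are given in \cite{DR}.
Inequalities in terms of $n$ for redundant systems usually rest on refinability \cite{Jia}
or on incoherence type conditions \cite{GN}. Neither is available here.

The direct theorem is proved without frames.
We extend $U$ across the boundary, in the spirit of Dyn'kin \cite{Dy},
and sweep the Laplacian of the extension to the exterior while preserving its moments,
as in the multipole method \cite{GR}.
We then discretize by an iteration of Coifman--Rochberg type \cite{CR}.

For the inverse theorem we must control $G$ outside $\Omega$, among its poles, by its size inside.
We prove a three balls inequality in which the number of poles affects the constant but not the exponent.
It allows us to compare the size of $G$ at one scale with its size at a much finer scale,
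at a cost that a suitable weight absorbs.
A maximum principle argument then shows that $G$ is under control across the boundary
at all but $O(n)$ locations and scales.

\smallskip

\noindent
{\em Open problems.}
We do not describe the approximation spaces for unrestricted poles, nor at the exceptional exponents.
The latter include $H^2$ in dimension three.

\smallskip

\noindent
{\em Organization.}
Section~\ref{s2} contains the geometric background, and Section~\ref{s3} introduces the function spaces.
In Section~\ref{s4} we decompose harmonic functions into finite combinations of shifts of $\Gamma$.
The three balls inequality is proved in Section~\ref{s5} and the Bernstein inequality in Section~\ref{s6}.
Section~\ref{s7} contains the approximation theorems.
Three technical lemmas are proved in Section~\ref{s8}.

\smallskip

\noindent
{\em Notation.}
$B(x,r)$ is an open ball, $tB$ is the concentric dilate of a ball $B$, and $|\nabla^kU|:=\max_{|\beta|=k}|\partial^\beta U|$.
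Constants $c$ depend only on $\Omega$ and on the parameters of the spaces.
Constants $C$ may also depend on $m$ and on auxiliary parameters, but not on $n$ unless this is indicated.
We write $a\sim b$ when $a/b$ lies between two positive constants $c$.

\section{Background and technical lemmas}\label{s2}

\subsection{Domains}

Throughout, $\Omega$ is a non-tangentially accessible (NTA) domain \cite{JK} of diameter $1$.
We use the following two properties.

(i) There is $A\ge2$ such that, for $z\in\partial\Omega$ and $0<r\le1$,
each of the sets $B(z,r)\cap\Omega$ and $B(z,r)\setminus\overline\Omega$ contains a ball of radius $r/A$.

(ii) For every $t\ge1$ there is $A_t$ such that any $x,x'\in\Omega$ with $\delta(x),\delta(x')\ge r$ and $|x-x'|\le tr$
are joined in $\Omega$ by a curve of length at most $A_tr$ on which $\delta\ge r/A_t$.

The domain is \emph{chord-arc} if, in addition, the $(d-1)$-dimensional measure of $B(z,r)\cap\partial\Omega$
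is $\sim r^{d-1}$ for $z\in\partial\Omega$ and $r\le1$.
Bounded Lipschitz domains are chord-arc, and the von Koch snowflake is NTA.
By (i) the boundary is porous. A standard consequence is that, for some $\kappa>0$,
\begin{equation}\label{porous}
\int_{B(z,r)}\delta(x)^{-\kappa}\,dx\le cr^{d-\kappa},\quad z\in\partial\Omega,\ r>0.
\end{equation}

\subsection{Nets and sequence spaces}

For $j\ge0$ let $\cX_j$ be a maximal $2^{-j}$-separated subset of $\partial\Omega$,
and let $\cX$ be the disjoint union of these sets.
For $\xi\in\cX_j$ put $r_\xi:=r_j:=2^{-j}$ and
$$
W_\xi:=\{x\in\RR^d: |x-\xi|\le3r_\xi,\ r_\xi\le\delta(x)\le2r_\xi\}.
$$
The sets $W_\xi$, $\xi\in\cX_j$, cover the two-sided layer $\{r_j\le\delta\le2r_j\}$.
We denote by $x_\xi\in\Omega$ and $y_\xi\in\Omega^e$ the centers of the two balls given by (i) for $B(\xi,r_\xi)$.
Set
$$
D(\xi,\zeta):=\max\{r_\xi,r_\zeta,|\xi-\zeta|\},\qquad
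\omega^{(u,v)}_{\xi,\zeta}:=\Big(\frac{r_\xi}{D(\xi,\zeta)}\Big)^u\Big(\frac{r_\zeta}{D(\xi,\zeta)}\Big)^v .
$$
For $i,l\ge0$ there are at most $c2^{ld}$ indices $\xi$ with
$2^ir_\zeta\le D(\xi,\zeta)<2^{i+1}r_\zeta$ and $r_\xi=2^{i-l}r_\zeta$. Hence
\begin{equation}\label{omega-sum}
\sum_{\xi\in\cX}\omega^{(u,v)}_{\xi,\zeta}\le c(d,u,v),\quad u>d,\ v>0 .
\end{equation}

Let $t^*_1\ge t^*_2\ge\cdots$ be the non-increasing rearrangement of $\{|t_\xi|\}$.
The Lorentz space $\ell^{\tau,q}$, $0<\tau<\infty$, $0<q\le\infty$, has the quasi-norm
$\|\{2^{j/\tau}t^*_{2^j}\}_{j\ge0}\|_{\ell^q}$.
Thus $\ell^{\tau,\tau}=\ell^\tau$, and we put $\ell^{\infty,\infty}:=\ell^\infty$.
By \eqref{omega-sum}, Schur's test (subadditivity for exponents below $1$), and interpolation,
\begin{equation}\label{almost-diag}
\text{the matrix $\big\{\omega^{(u,u)}_{\xi,\zeta}\big\}$ is bounded on $\ell^{\tau,q}$ if $u\min\{1,\tau\}>d$.}
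\end{equation}

\subsection{Harmonic functions}

We use freely the interior estimates for derivatives, the Laurent expansion, and the Kelvin transform; see \cite{ABR}.
If $h$ is harmonic on $B=B(x,r)$, then by \cite[\S9]{FS}
\begin{equation}\label{submean}
|h(x)|^t\le \frac{c(d,t)}{|B|}\int_B|h|^t,\quad t>0 .
\end{equation}
The Taylor polynomial $P_N$ of $h$ of degree $N$ at $x$ is harmonic, and
\begin{equation}\label{taylor}
\sup_{tB}|h-P_N|\le c(d)(2t)^N\sup_B|h|,\quad 0<t\le1/4 .
\end{equation}

\subsection{Three lemmas}

These lemmas are needed only in Section~\ref{s6}, and we postpone their proofs to Section~\ref{s8}.

Given $Y\subset\Omega^e$ and $T\ge1$, we call $\xi\in\cX$ \emph{$T$-simple} if
\begin{equation}\label{simple}
Y\cap B(\xi,Tr_\xi)\subset B(z,r_\xi/T)\quad\text{for some } z\in\partial\Omega .
\end{equation}

\begin{lem}\label{lem:count}
If $\#Y\le n$, then at most $c(d,T)n$ indices are not $T$-simple.
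\end{lem}

\begin{lem}\label{lem:weight}
Let $R\ge1$ and $K\in\NN$, and let $\{\mu_\zeta\}_{\zeta\in\cX}$ be nonnegative and summable. Put
\begin{equation}\label{def-nu}
\nu_\xi:=1+\sum_{\zeta\in\cX}\omega^{(d+1,1/K)}_{\xi,\zeta}\mu_\zeta,
\qquad
\cX(\xi):=\{\xi'\in\cX: D(\xi,\xi')\le4Rr_\xi\}.
\end{equation}
There is $c_1\ge1$, depending only on $d$ and $R$, such that for $\xi\in\cX_j$
\begin{gather}
\nu_{\xi'}\le c_1\max\big\{1,(r_\xi/r_{\xi'})^{1/K}\big\}\nu_\xi,\quad \xi'\in\cX(\xi),\label{nu-1}\\
\sum_{\xi'\in\cX(\xi)\cap\cX_{j+K}}(\nu_{\xi'}-1)\le c_1\nu_\xi .\label{nu-2}
\end{gather}
\end{lem}

We say that $\alpha\in\RR$ is \emph{exceptional} if $\alpha\in\{d-2,d-1,d,\dots\}$.

\begin{lem}\label{lem:annulus}
Let $\alpha$ be non-exceptional, $k\ge1$, and $\lambda:=\alpha+k>0$.
Let $G$ be harmonic near $\{t_1\le|x|\le4t_2/3\}$ and let $F=\partial^\beta G$, $|\beta|=k$.
Put $\Phi(t):=t^\lambda\max_{t\le|x|\le4t/3}|F(x)|$. Then
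$$
|x|^\lambda|F(x)|\le c\Big(\frac{t_1}{|x|}\Big)^{\eps_1}\Phi(t_1)+c\Big(\frac{|x|}{t_2}\Big)^{\eps_1}\Phi(t_2),
\quad 2t_1\le|x|\le t_2/2,
$$
where $c,\eps_1>0$ depend only on $d,\alpha,k$.
\end{lem}

\section{Spaces of harmonic functions}\label{s3}

Fix a ball $B_0$ with $2B_0\subset\Omega$.

\subsection{Harmonic Besov spaces}

Let $\alpha\in\RR$, $0<\tau<\infty$, and $0<q\le\infty$. Choose integers $k\ge2$ and $L$ so that
\begin{equation}\label{cond-k}
\lambda:=\alpha+k>d/\min\{1,\tau\},\qquad L\ge4\lambda .
\end{equation}
For $U$ harmonic on $\Omega$ put
$$
a_\xi(U):=r_\xi^{\lambda}\sup_{W_\xi\cap\Omega}|\nabla^kU|,\qquad a(U):=\{a_\xi(U)\}_{\xi\in\cX},
$$
where the supremum over the empty set is zero.

\begin{defn}
The space $\cB^\alpha_{\tau,q}$ consists of the harmonic functions $U$ on $\Omega$ with
$$
\|U\|_{\cB^\alpha_{\tau,q}}:=\sup_{B_0}|U|+\|a(U)\|_{\ell^{\tau,q}}<\infty .
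$$
The harmonic Besov space is $B^s_\tau(\Omega):=\cB^\alpha_{\tau,\tau}$, where $\alpha=(d-1)/\tau-s$.
\end{defn}

The choice of $k$ is immaterial; see Remark~\ref{rem:k}. By \eqref{submean},
$$
\|U\|_{B^s_\tau}\sim\sup_{B_0}|U|+\Big(\int_\Omega\delta^{(k-s)\tau-1}|\nabla^kU|^\tau dx\Big)^{1/\tau}.
$$
On the ball one may use radial derivatives here \cite{GKU,Do}, so that $B^s_\tau$ is the Besov space used in \cite{IP1,IP2}.

A harmonic function $u$ on $\Omega$ will be called a \emph{molecule at} $\xi\in\cX$ if
\begin{equation}\label{molecule}
|\nabla^iu(x)|\le r_\xi^{-\alpha-i}\big(1+|x-\xi|/r_\xi\big)^{-L},\quad x\in\Omega,\ 0\le i\le k .
\end{equation}

\begin{lem}\label{lem:synthesis}
Let $u_\xi$ be a molecule at $\xi$ for each $\xi\in\cX$.
Then $\sum|u_\xi|$ converges uniformly on each compact subset of $\Omega$, with a bound independent of the molecules, and
$\|\sum t_\xi u_\xi\|_{\cB^\alpha_{\tau,q}}\le c\|t\|_{\ell^{\tau,q}}$.
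\end{lem}

\begin{proof}
On a compact set $|u_\xi|\le Cr_\xi^{L-\alpha}$, and $L-\alpha>d$. This gives the first claim.
For $x\in W_\zeta$ we have $|x-\xi|\ge r_\zeta$, and therefore $r_\xi+|x-\xi|\ge cD(\xi,\zeta)$.
Hence $a_\zeta(u_\xi)\le c\,\omega^{(\lambda,\lambda)}_{\zeta,\xi}$, and \eqref{almost-diag} applies.
\end{proof}

\subsection{The spaces in which the error is measured}\label{s3_2}

From now on $X$ is one of the following spaces of harmonic functions on $\Omega$.
Each comes with two parameters $p$ and $\alpha$.

(a) \emph{Hardy spaces} $H^p(\Omega)$, where $\Omega$ is chord-arc, $0<p<\infty$, and $\alpha:=(d-1)/p$.
Here $\|U\|_X:=\|\cM U\|_{L^p(\partial\Omega)}$ with
$$
\cM U(z):=\sup\{|U(x)|:x\in\Omega,\ |x-z|\le9\delta(x)\}.
$$
Other apertures, or the radial maximal function on the ball, give equivalent quasi-norms.

(b) $\BMO(\Omega)$, where $\Omega$ is chord-arc, $p:=\infty$, and $\alpha:=0$. We use the Carleson measure norm
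$$
\|U\|_X:=\sup_{B_0}|U|+\sup_{z\in\partial\Omega,\,r>0}
\Big(r^{1-d}\int_{B(z,r)\cap\Omega}\delta\,|\nabla U|^2dx\Big)^{1/2}.
$$

(c) \emph{Bergman and Sobolev spaces}, where $\Omega$ is any NTA domain, $0<p<\infty$, $l\ge0$ is an integer, and $\alpha:=d/p-l$.
Here $\|U\|_X:=\sum_{i\le l}\|\nabla^iU\|_{L^p(\Omega)}$.

In all cases $\|\cdot\|_X^{\min\{1,p\}}$ is subadditive and is lower semicontinuous under locally uniform convergence.
We always take $\tau<p$. Then \eqref{cond-k} gives $\lambda p>d$, and also $k>l$ in case (c).

\begin{lem}\label{lem:X}
$(1)$ For $U\in X$ we have $\sup_{B_0}|U|+\|a(U)\|_{\ell^{p,\infty}}\le c\|U\|_X$.

$(2)$ If $p<\infty$, $\cY\subset\cX$ is finite, and $u_\xi$ are molecules, then
$\|\sum_{\xi\in\cY}u_\xi\|_X\le c(\#\cY)^{1/p}$.
\end{lem}

\begin{proof}
(1) The bound on $B_0$ is clear.
In cases (b) and (c) apply the interior estimates and \eqref{submean} on the balls $B(x,r_\xi/2)$, $x\in W_\xi\cap\Omega$.
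The $r_\xi/2$-neighborhoods of the sets $W_\xi$ have bounded overlap, so we even get $\|a(U)\|_{\ell^p}\le c\|U\|_X$.
In case (a) the interior estimates give $a_\xi(U)\le cr_\xi^\alpha\cM U(z)$ for $z\in B(\xi,r_\xi)\cap\partial\Omega$.
Thus $a_\xi(U)>t$ implies $r_\xi^{1-d}\le c(\cM U(z)/t)^p$ for these $z$. Summing a geometric series,
$$
\#\{\xi:a_\xi(U)>t\}\le c\int_{\partial\Omega}\sum_{a_\xi(U)>t}r_\xi^{1-d}\ONE_{B(\xi,r_\xi)}
\le ct^{-p}\int_{\partial\Omega}(\cM U)^p .
$$

(2) Let $v:=(d-1)/p$ in case (a) and $v:=d/p$ in case (c).
The function $\cM u_\xi$ on $\partial\Omega$, respectively $\sum_{i\le l}|\nabla^iu_\xi|$ on $\Omega$,
is bounded by $cr_\xi^{-v}(1+|x-\xi|/r_\xi)^{-L}$.
Put $w_\xi(x):=r_\xi^{-v}(1+|x-\xi|/r_\xi)^{-\lambda}$ and $w:=\max_{\xi\in\cY}w_\xi$. Since $L-2\lambda>d$,
$$
\sum_{\xi\in\cY}r_\xi^{-v}(1+|x-\xi|/r_\xi)^{-L}
\le c\sum_{j\ge0}r_j^{-v}\min\{1,(r_j^vw(x))^2\}\le cw(x).
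$$
Now $w^p\le\sum_{\xi\in\cY}w_\xi^p$.
As $\lambda p>d$, the integral of $w_\xi^p$ over $\partial\Omega$, respectively $\Omega$, is at most $c$.
\end{proof}

\section{Decomposition in terms of shifts of the Newtonian kernel}\label{s4}

\subsection{Decomposition into potentials of exterior charges}

For a constant $c_2\ge2A$ put
$$
Z_\xi(c_2):=\{y\notin\overline\Omega: |y-\xi|\le c_2r_\xi,\ \delta(y)\ge r_\xi/c_2\}.
$$

\begin{prop}\label{prop:charges}
There is $c_2$ such that every $U\in\cB^\alpha_{\tau,q}$ can be written as $U=\sum_{\xi\in\cX}\Gamma*g_\xi$,
locally uniformly on $\Omega$, where:

$(a)$ $g_\xi\in L^1$ vanishes outside $Z_\xi(c_2)\cap\Omega^e$;

$(b)$ if $\xi\notin\cX_0$, then $\int g_\xi h=0$ for all harmonic polynomials $h$ of degree less than $L$;

$(c)$ the numbers $t_\xi:=r_\xi^{\alpha+2-d}\|g_\xi\|_{L^1}$ satisfy $\|t\|_{\ell^{\tau,q}}\le c\|U\|_{\cB^\alpha_{\tau,q}}$.
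\end{prop}

We first note that the potentials in this statement are multiples of molecules.
For $x\in\Omega$ and any $\beta$ there is a harmonic polynomial $P$ of degree less than $L$ such that
$h_x(y):=\partial^\beta\Gamma(x-y)-P(y)$ obeys
\begin{equation}\label{kernel}
|h_x|+r_\xi|\nabla h_x|\le cr_\xi^{2-d-|\beta|}\big(1+|x-\xi|/r_\xi\big)^{-L}\quad\text{on } Z_\xi(2c_2).
\end{equation}
Indeed, if $|x-\xi|\ge4c_2r_\xi$, take the Taylor polynomial at $\xi$.
Otherwise take $P=0$, except that $P=\frac1{2\pi}\ln r_\xi$ when $d=2$ and $\beta=0$.
For $\xi\in\cX_0$ this always gives $P=0$.
So (a) and (b) imply that $\Gamma*g_\xi$ is $ct_\xi$ times a molecule at $\xi$.

\begin{proof}[Proof of Proposition~\ref{prop:charges}]
Write $\Omega(r):=\Omega\cup\{\delta\le r\}$.
Choose $\varphi_\xi\in C_0^\infty(B(\xi,4r_\xi))$ with $|\nabla^i\varphi_\xi|\le cr_\xi^{-i}$, $i\le2$,
such that $\psi_j:=\sum_{\xi\in\cX_j}\varphi_\xi=1$ on $\{\delta\le2r_j\}$.

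\smallskip

{\bf Step 1: Extension.}
Let $P_\xi$ be the Taylor polynomial of $U$ of degree $k-1$ at $x_\xi$.
Put $\tilde a_\xi:=\sum_\zeta\omega^{(\lambda,\lambda)}_{\xi,\zeta}a_\zeta(U)$.
By \eqref{almost-diag}, $\|\tilde a\|_{\ell^{\tau,q}}\le c\|U\|_{\cB^\alpha_{\tau,q}}$.
Let $x\in\Omega$ satisfy $|x-\xi|\le cr_\xi$ and $\delta(x)\ge r_\xi/c$.
On the curve from $x_\xi$ to $x$ given by (ii) we have $|\nabla^kU|\le cr_\xi^{-\lambda}\tilde a_\xi$.
Repeated integration along this curve yields
\begin{equation}\label{U-P}
|\nabla^i(U-P_\xi)(x)|\le cr_\xi^{-\alpha-i}\tilde a_\xi,\quad 0\le i\le k .
\end{equation}
Taking $x=x_\zeta$, we get the same bound for $P_\zeta-P_\xi$ on $B(\xi,4r_\xi)$
whenever $r_\zeta\sim r_\xi$ and $|\zeta-\xi|\le cr_\xi$.

For $j\ge3$ define smooth compactly supported functions by
$$
V_j:=(1-\psi_j)U\ONE_\Omega+\sum_{\zeta\in\cX_j}\varphi_\zeta P_\zeta,
\qquad f_3:=V_3,\qquad f_{j+1}:=f_j+\chi_j(V_{j+1}-V_j).
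$$
Here $\chi_j$ is a smooth cutoff with $\chi_j=1$ on $\Omega(r_{j+1})$, $\supp\chi_j\subset\Omega(r_j)$,
and $|\nabla^i\chi_j|\le cr_j^{-i}$, $i\le2$.
By induction $f_j=V_j$ on $\Omega(r_j)$. In particular, $f_j=U$ on $\Omega\cap\{\delta>4r_j\}$.
Also $f_{j+1}-f_j$ is supported in $\{\delta\le4r_j\}$, and $\Delta f_j$ is supported in $\{\delta\le1/2\}$.

On $\Omega(2r_j)$ we have
$V_j-P_\xi=(1-\psi_j)(U-P_\xi)\ONE_\Omega+\sum_{\zeta\in\cX_j}\varphi_\zeta(P_\zeta-P_\xi)$.
Let $\xi\in\cX_{j-1}$.
Then both $V_j-P_\xi$ and $V_{j+1}-P_\xi$ obey the bound \eqref{U-P}, for $i\le2$, on $B(\xi,4r_\xi)\cap\Omega(r_j)$.
Put $O_j:=\Omega(r_j/(4A))$ and
$$
g'_\xi:=\Delta\big(\varphi_\xi(f_{j+1}-f_j)\big),\qquad g''_\xi:=\varphi_\xi\ONE_{O_j}\Delta f_j .
$$
Since $\Delta P_\xi=0$, we obtain
\begin{equation}\label{g-size}
\|g'_\xi\|_{L^1}+\|g''_\xi\|_{L^1}\le cr_\xi^{d-2-\alpha}\tilde a_\xi .
\end{equation}
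As $\psi_{j-1}=1$ on $\{\delta\le4r_j\}$, the sums of $g'_\xi$ and of $g''_\xi$ over $\xi\in\cX_{j-1}$
are $\Delta(f_{j+1}-f_j)$ and $\ONE_{O_j}\Delta f_j$, respectively.

\smallskip

{\bf Step 2: Sweeping.}
Split $O_j\cap\{\delta\le8r_j\}$ into disjoint measurable sets $O_\zeta\subset B(\zeta,10r_j)$, $\zeta\in\cX_j$.
Let $g\in L^1$ be compactly supported and vanish on $\Omega\cap\{\delta>8r_j\}$.
We form $Q_jg$ from $g$ by replacing each piece $g\ONE_{O_\zeta}$ with the function
that vanishes outside $B(y_\zeta,r_j/(2A))$, is a polynomial of degree less than $L$ on this ball,
and has the same moments of order less than $L$.

The operator $Q_j$ is linear and preserves these moments.
It is bounded in $L^1$ uniformly in $j$, and it moves supports by at most $cr_j$.
Moreover, $Q_jg$ vanishes on $O_j$, and $Q_jg=g$ if $g$ vanishes on $O_j$.

Put
$$
g_\xi:=Q_{j+1}g'_\xi+(Q_{j+1}-Q_j)g''_\xi,\quad \xi\in\cX_{j-1},\ j\ge3 .
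$$
Set $g_\xi:=Q_3\Delta f_3$ for one $\xi\in\cX_0$, and $g_\xi:=0$ for the other $\xi\in\cX_0\cup\cX_1$.
Then (a) is clear.
Property (b) holds because $g'_\xi$ is the Laplacian of a test function.
By (ii), $U$ and its derivatives of order at most $k$ are bounded by $c\|U\|_{\cB^\alpha_{\tau,q}}$
on any fixed compact subset of $\Omega$. Hence $\|\Delta f_3\|_{L^1}\le c\|U\|_{\cB^\alpha_{\tau,q}}$.
Together with \eqref{g-size} this gives (c).

\smallskip

{\bf Step 3: Convergence.}
Both $Q_j$ and $Q_{j+1}$ fix the functions that vanish on $O_j$. Therefore
$$
\sum_{\xi\in\cX_{j-1}}g_\xi=Q_{j+1}\Delta f_{j+1}-Q_j\Delta f_j .
$$
The series $\sum\Gamma*g_\xi$ converges by Lemma~\ref{lem:synthesis}, and so its sum is the limit of
$$
\Gamma*Q_j\Delta f_j=f_j+\sum_{\xi\in\cX_{j-1}}\Gamma*(Q_jg''_\xi-g''_\xi).
$$
On a compact subset of $\Omega$ we have $f_j=U$ for large $j$.
There, each of the $O(r_j^{-d})$ remaining terms is $O(r_j^{L+d-2-\alpha})$, by \eqref{g-size} and the vanishing moments.
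Since $L>\alpha+2$, the limit is $U$.
\end{proof}

\begin{rem}\label{rem:k}
Estimate \eqref{kernel} holds for all $\beta$, and $L$ may be taken arbitrarily large.
Hence Proposition~\ref{prop:charges} for one $k$ and Lemma~\ref{lem:synthesis} for another show that
all $k$ obeying \eqref{cond-k} give equivalent quasi-norms on $\cB^\alpha_{\tau,q}$.
\end{rem}

\subsection{Discretization}

We call $Y\subset\Omega^e$ \emph{$\eps$-dense} if it meets every ball $B(y,\eps\delta(y))$, $y\in\Omega^e$.
Take a maximal subset of $\Omega^e$ whose distinct points satisfy
$|y-y'|\ge\frac\eps2\min\{\delta(y),\delta(y')\}$, where $\eps\le1$.
It is $\eps$-dense and $m$-sparse with $m\le c\eps^{-d}$.

\begin{thm}\label{thm:atoms}
There is $\eps_0>0$, depending on $\Omega$ and the parameters of $\cB^\alpha_{\tau,q}$, with the following property.
If $Y$ is $\eps_0$-dense and $m$-sparse, then every $U\in\cB^\alpha_{\tau,q}$ has a representation
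$$
U=\sum_{\xi\in\cX}t_\xi\theta_\xi,\qquad t_\xi\ge0,\quad \|t\|_{\ell^{\tau,q}}\le c\|U\|_{\cB^\alpha_{\tau,q}},
$$
where $\theta_\xi$ is a molecule at $\xi$ and a linear combination of at most $cm$ shifts $\Gamma(\cdot-y)$, $y\in Y$.
\end{thm}

\begin{proof}
Let $Y$ be $\eps$-dense, $\eps\le1/2$, and put $Y_\xi:=Y\cap Z_\xi(2c_2)$. Then $\#Y_\xi\le cm$.
Choose a measurable map $\pi:\Omega^e\to Y$ with $|\pi(y)-y|<\eps\delta(y)$.
For $y\in Z_\xi(c_2)\cap\Omega^e$ the segment $[y,\pi(y)]$ lies in $Z_\xi(2c_2)$ and has length at most $c\eps r_\xi$.

Let $g_\xi$ be as in Proposition~\ref{prop:charges}, and push the measure $g_\xi\,dy$ forward by $\pi$.
This changes the integral of each monomial $((y-\xi)/r_\xi)^\beta$, $|\beta|<L$, by at most $c\eps\|g_\xi\|_{L^1}$.
To restore these moments, fix a subset of $B(0,1/2)$ that is unisolvent for polynomials of degree less than $L$.
Map it by $y\mapsto\pi(y_\xi+r_\xi y/A)$ into $Y_\xi$.
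If $\eps$ is small, the Vandermonde matrix of the above monomials at the image points has a uniformly bounded inverse.
So the moments are restored by masses at these points of total variation at most $c\eps\|g_\xi\|_{L^1}$.

We obtain a measure $\mu_\xi$ on $Y_\xi$ with the same moments of order less than $L$ as $g_\xi$, and with
$$
\Big|\int h\,d\mu_\xi-\int hg_\xi\Big|\le c\eps\|g_\xi\|_{L^1}\sup_{Z_\xi(2c_2)}\big(|h|+r_\xi|\nabla h|\big).
$$
By \eqref{kernel}, $\Gamma*g_\xi-\Gamma*\mu_\xi$ is $c\eps r_\xi^{\alpha+2-d}\|g_\xi\|_{L^1}$ times a molecule.
Lemma~\ref{lem:synthesis} now gives
$$
U=\sum_\xi t^{(0)}_\xi\theta^{(0)}_\xi+U^{(1)},\qquad
\|t^{(0)}\|_{\ell^{\tau,q}}\le c\|U\|_{\cB^\alpha_{\tau,q}},\quad
\|U^{(1)}\|_{\cB^\alpha_{\tau,q}}\le c\eps\|U\|_{\cB^\alpha_{\tau,q}},
$$
where $t^{(0)}_\xi\ge0$ and $\theta^{(0)}_\xi$ is a molecule with poles in $Y_\xi$.

Repeat this with $U^{(1)}$, and so on.
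The $i$th step produces $t^{(i)}$ and $\theta^{(i)}_\xi$ with $\|t^{(i)}\|_{\ell^{\tau,q}}\le c(c\eps)^i\|U\|_{\cB^\alpha_{\tau,q}}$.
For small $\eps$ the remainders tend to zero locally uniformly, and $t:=\sum_it^{(i)}$ obeys the required bound.
Put $\theta_\xi:=t_\xi^{-1}\sum_it_\xi^{(i)}\theta^{(i)}_\xi$, or $\theta_\xi:=0$ if $t_\xi=0$.
This is a convex combination of molecules in the finite-dimensional span of $\{\Gamma(\cdot-y)\}_{y\in Y_\xi}$,
and hence it is such a molecule.
\end{proof}

\section{Propagation of smallness in the presence of poles}\label{s5}

A distribution $\Lambda$ with finite support has \emph{order at most $k$ at $y$} if, near $y$,
it is a combination of derivatives of order at most $k$ of the point mass at $y$.
By the Laurent expansion, an isolated singularity of a harmonic function at $y$ is that of such a potential $\Gamma*\Lambda$
exactly when the function is $o(|x-y|^{1-d-k})$.

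\subsection{An estimate of Cartan type}

We show that $\Gamma*\Lambda$ grows like a rational function, with the orders of the poles adding up.
The point of evaluation may be surrounded by poles.

\begin{lem}\label{lem:cartan}
Let $\Lambda$ be supported on points $y_1,\dots,y_J$ with $0<|y_j|\le2$, and have order at most $k_j$ at $y_j$.
Assume that $|\langle\Lambda,h\rangle|\le\max_{|y|\le4}|h(y)|$ for all harmonic polynomials $h$. Then
$$
|\langle\Lambda,\Gamma\rangle|\le\prod_{j=1}^J\big(c/|y_j|\big)^{k_j+d},\qquad c=c(d).
$$
\end{lem}

\begin{proof}
The average of $\ln|e\cdot y|$ over unit vectors $e$ is $\ln|y|-c(d)$.
Hence there is a unit vector $e$ such that the numbers $s_j:=|e\cdot y_j|$ are positive and
\begin{equation}\label{choice-e}
\prod_js_j^{-k_j-d}\le\prod_j(c/|y_j|)^{k_j+d}.
\end{equation}
Write $\Gamma(y)=\phi(|y|)$. Extend $\phi$ analytically to $\operatorname{Re}w>0$,
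and then to $\operatorname{Re}w<0$ by $\phi(w):=\phi(-w)$.
We have Laplace's classical formula
\begin{equation}\label{laplace}
\Gamma(y)=\operatorname*{Avg}_{|v|=1,\ v\perp e}\phi\big((e+iv)\cdot y\big),\quad e\cdot y\ne0 .
\end{equation}
Indeed, in each of the two half-spaces both sides are harmonic and symmetric about the axis $\RR e$,
and they agree on this axis.

Fix $v$ and put $w_j:=(e+iv)\cdot y_j$, so that $|w_j|\le2$ and $|\operatorname{Re}w_j|=s_j$.
Let $\Pi(w):=\prod_j(w-w_j)^{k_j+1}$ and $s_0:=\frac12\min_js_j$.
Let $\Sigma$ be the sum of the oriented boundaries of the two half-annuli $\{s_0<|w|<3,\ \pm\operatorname{Re}w>0\}$.
On each of them we take the boundary values of $\phi$ from inside. Hermite's formula
$$
P(w):=\frac1{2\pi i}\int_\Sigma\frac{\phi(t)}{\Pi(t)}\,\frac{\Pi(t)-\Pi(w)}{t-w}\,dt
$$
defines a polynomial such that $\phi-P$ vanishes to order at least $k_j+1$ at each $w_j$.

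On $\Sigma$ we have $|t-w_j|\ge s_j/2$ and $|\phi(t)|\le cs_0^{1-d}\le c^J\prod_js_j^{1-d}$.
For $|w|\le4$ the second quotient in the integral is at most $c^{\deg\Pi}$ in modulus. Therefore
$$
\max_{|w|\le4}|P(w)|\le\prod_j(c/s_j)^{k_j+d}.
$$
The polynomial $h(y):=P((e+iv)\cdot y)$ is harmonic,
and $\Lambda$ takes the same value on $h$ as on $\phi((e+iv)\cdot y)$.
The hypothesis, \eqref{laplace}, and \eqref{choice-e} complete the proof.
\end{proof}

\begin{prop}\label{prop:remez}
For $R_0\ge1$ there is $c_0=c_0(d,R_0)\ge2$ with the following property.
Let $H=P+\Gamma*\Lambda$, where $P$ is a harmonic polynomial of degree at most $N$,
and $\Lambda$ is supported on finitely many points $y_j$, $|y_j|\ge2$, with order at most $k_j$ at $y_j$.
Then for $1\le|x|\le R_0$
$$
|H(x)|\le c_0^{N+1}\prod_j\Big(\frac{c_0}{\min\{1,|x-y_j|\}}\Big)^{k_j+d}\sup_{B(0,1)}|H| .
$$
\end{prop}

\begin{proof}
Assume $\sup_{B(0,1)}|H|\le1$. Write $y^\circ:=y/|y|^2$ and $H^\circ(y):=|y|^{2-d}H(y^\circ)$.
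The Kelvin transform $H^\circ$ has singularities of order at most $k_j$ at the points $y_j^\circ$, where $|y_j^\circ|\le1/2$,
and of order at most $N$ at $0$. It is $O(|y|^{2-d})$ at infinity.
By Liouville's theorem $H^\circ=b+\Gamma*\Lambda^\circ$, where $\Lambda^\circ$ has these orders at these points.
Here $b=0$ if $d>2$ and $b=H(0)$ if $d=2$.

Let $\psi\in C_0^\infty(B(0,2))$ be equal to $1$ on $B(0,1)$.
Since $|H^\circ|\le1$ for $|y|\ge1$, every harmonic polynomial $h$ satisfies
$$
|\langle\Lambda^\circ,h\rangle|=\Big|\int_{1\le|y|\le2}H^\circ\Delta(\psi h)\Big|
\le c\max_{|y-x^\circ|\le4}|h(y)| .
$$
Apply Lemma~\ref{lem:cartan} with the origin moved to $x^\circ$, and note that
$$
|x^\circ|\ge\frac1{R_0},\qquad
|x^\circ-y_j^\circ|=\frac{|x-y_j|}{|x||y_j|}\ge\frac{\min\{1,|x-y_j|\}}{R_0(R_0+1)} .
$$
Since $|H(x)|\le|H^\circ(x^\circ)|$, the estimate follows.
\end{proof}

\subsection{A three balls inequality}

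In the next theorem $f$ has poles, and it may have large sources in a few tiny balls, which we call \emph{obstacles}.
It is essential that $R$ and $\vartheta$ depend neither on the number of poles nor on the number of obstacles.

\begin{thm}\label{thm:three}
For $R_0\ge1$ there are $R\ge4R_0$ and $\vartheta\in(0,1)$, depending only on $d$ and $R_0$,
and for each $I\in\NN$ there is $\rho=\rho(d,R_0,I)\in(0,1)$, such that the following holds.

Let $f$ be a distribution supported in $B(0,2R)$, and let $0<M_0\le M_1$. Assume:

$(a)$ $\Delta f=\Lambda+g$, where $\Lambda$ is supported on at most $J$ points $y_j$, $|y_j|\ge2$,
with order at most $k$ at each, and $g$ is a function with $|g|\le M_1$;

$(b)$ $|g|\le M_0$ on $B(0,R)$ outside at most $I$ balls $B(z_i,\rho)$, $|z_i|\ge2$;

$(c)$ $|f|\le M_0$ on $B(0,1)$.

\noindent
If $1\le|x|\le R_0$, $|x-z_i|\ge1$ for all $i$, and $|x-y_j|\ge\eta>0$ for all $j$, then
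$$
|f(x)|\le CM_0^{\vartheta}M_1^{1-\vartheta},\qquad C=C(d,R_0,I,J,k,\eta).
$$
\end{thm}

\begin{proof}
With $c_0$ from Proposition~\ref{prop:remez} put
$$
b:=2c_0^2,\qquad R:=2bR_0,\qquad \vartheta:=\ln2/\ln b,\qquad \rho:=b^{-I}/4 .
$$
We have $f=\Gamma*\Lambda+\Gamma*g$. Discard the obstacles that miss $B(0,R)$.
Split $g$ into a part $g_\infty$ outside $B(0,R)$, parts $g_i$ carried by the obstacles, and a remainder bounded by $M_0$.
The potential of the remainder is at most $CM_0$ on $B(0,R)$.

Let $N\ge0$. Replace $\Gamma*g_\infty$ by its Taylor polynomial of degree $NI$ at $0$.
In $\Gamma*g_i$ replace the kernel, as a function of the variable of integration, by its Taylor polynomial of degree $N$ at $z_i$.
This turns $g_i$ into a distribution of order at most $N$ at $z_i$.
Apply \eqref{taylor} on $B(0,R)$ and on the balls $B(z_i,1/2)$.
It shows that each replacement changes the potential by at most $Cb^{-NI}M_1$ on $B(0,1)\cup\{x\}$.

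Let $H$ be the sum of $\Gamma*\Lambda$ and these approximations. Then
$$
|f-H|\le C(M_0+b^{-NI}M_1)\quad\text{on } B(0,1)\cup\{x\}.
$$
Proposition~\ref{prop:remez} gives $|H(x)|\le Cc_0^{2NI}\sup_{B(0,1)}|H|$.
Here the polynomial and the obstacles each contribute $Cc_0^{NI}$, while the poles $y_j$ affect only $C$.
By (c),
$$
|f(x)|\le Cc_0^{2NI}(M_0+b^{-NI}M_1).
$$
Take the least $N\ge0$ with $b^{NI}\ge M_1/M_0$. Then $M_0\le b^Ib^{-NI}M_1$.
Hence $|f(x)|\le C2^{-NI}M_1\le C(M_0/M_1)^\vartheta M_1$.
\end{proof}

\section{The Bernstein inequality}\label{s6}

\begin{thm}\label{thm:Bernstein}
Let $\alpha$ be non-exceptional, $0<\tau<p\le\infty$, and $m,n\ge1$. Then
\begin{equation}\label{bernstein-seq}
\|a(G)\|_{\ell^\tau}\le Cn^{1/\tau-1/p}\|a(G)\|_{\ell^{p,\infty}},\quad G\in\cN_{n,m},
\end{equation}
where $C$ depends only on $\Omega,\alpha,k,\tau,p,m$.
Consequently, if $X$ has parameters $p$ and $\alpha$, then
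$$
\|G\|_{\cB^\alpha_{\tau,\tau}}\le Cn^{1/\tau-1/p}\|G\|_X,\quad G\in\cN_{n,m}.
$$
\end{thm}

The second claim follows from the first and Lemma~\ref{lem:X}.
For the rest of this section fix $G\in\cN_{n,m}$ with set of poles $Y$, and write $a_\xi:=a_\xi(G)$.
By homogeneity it suffices to show that $a_i^*\le(n/i)^{1/p}$ for all $i$ implies $\sum a_\xi^\tau\le Cn$.
Under this normalization
\begin{equation}\label{large}
\sum_{a_\xi>1}a_\xi^\tau\le\sum_{i\le n}(n/i)^{\tau/p}\le cn .
\end{equation}
Fix $\beta$ with $|\beta|=k$. Put $F:=\partial^\beta G$ on $\RR^d\setminus Y$ and
\begin{equation}\label{def-b}
b_\xi:=r_\xi^\lambda\sup\big\{|F(x)|: |x-\xi|\le3r_\xi,\ \dist(x,Y)\ge r_\xi\big\}.
\end{equation}
The set in \eqref{def-b} contains $W_\xi\cap\Omega$, but it also extends across the boundary.

\subsection{The main step: control across the boundary}

\begin{prop}\label{prop:key}
There is a set $\cE\subset\cX$ with $\#\cE\le Cn$ such that $b_\xi\le C$ for all $\xi\notin\cE$.
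\end{prop}

\begin{proof}
{\bf Parameters.} They are chosen in the following order.
\begin{enumerate}
\item Put $R_0:=8A$, and take $R$ and $\vartheta$ from Theorem~\ref{thm:three}.
\item With $c_1=c_1(d,R)$ from Lemma~\ref{lem:weight}, choose $0<\gamma\le1/4$ so that
\begin{equation}\label{gamma}
(2\gamma)^\vartheta(2c_1)^{1-\vartheta}\le1/2 .
\end{equation}
\item Put $I:=\lceil c_1/\gamma\rceil$ and $\rho:=\rho(d,R_0,I)$.
Choose $K\in\NN$ so that $T:=2^K\ge\max\{R,8A/\rho\}$.
\item Since $Y$ is $m$-sparse, each set $\{y\in B(\xi,Rr_\xi):\delta(y)\ge r_\xi/T\}$
contains at most $J=J(d,R,T,m)$ poles. Put $\eta:=(24(J+1)RT)^{-1}$.
\end{enumerate}
One more parameter $M\ge1/\tau$ will be chosen in Case~1 below.

\smallskip

{\bf The weight.}
Define $\nu_\xi$ by \eqref{def-nu} with
$$
\mu_\zeta:=a_\zeta^\tau\ONE_{\{a_\zeta>1\}}+\gamma^{-1}\ONE_{\{\zeta\text{ is not $T$-simple}\}} .
$$
By \eqref{large}, Lemma~\ref{lem:count}, and \eqref{omega-sum} we have $\sum_\xi(\nu_\xi-1)\le Cn$.
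Hence
$$
\cE:=\{\xi:\nu_\xi\ge1/\gamma\}
$$
has at most $Cn$ elements.
Since $\nu_\xi\ge1+\mu_\xi$, every $\xi\notin\cE$ is $T$-simple, and $a_\xi\le\nu_\xi^{1/\tau}$ for all $\xi$.

Put
\begin{equation}\label{def-S}
S:=\sup\big\{r_\xi^\lambda\nu_\xi^{-M}|F(x)|:\ \xi\in\cX,\ x\in W_\xi,\ \dist(x,Y)\ge\eta r_\xi\big\}.
\end{equation}
This is finite, because $F$ is bounded near $\partial\Omega$ and $\lambda>0$.
We may assume $S>0$, and we shall show that $S\le C$.

Fix $\xi\in\cX_j$ and write
$$
r:=r_\xi,\qquad r':=r/T,\qquad u:=r/(2A),\qquad w:=R\eta r=\frac{r'}{24(J+1)},\qquad B^*:=B(x_\xi,Ru).
$$
Then $r'\le u/4$, $B(x_\xi,2u)\subset\Omega$, and $2B^*\subset B(\xi,Rr)$.
Also $|x-x_\xi|\le R_0u$ whenever $|x-\xi|\le3r$.
We shall apply Theorem~\ref{thm:three} with origin $x_\xi$ and unit of length $u$.

Let $x\in2B^*$ and $\dist(x,Y)\ge w$.
If $x\in W_{\xi'}$, then $r_{\xi'}\le Rr$. So $\xi'\in\cX(\xi)$, and \eqref{def-S} gives
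\begin{equation}\label{F-1}
|F(x)|\le Sr_{\xi'}^{-\lambda}\nu_{\xi'}^M .
\end{equation}
If $\delta(x)>2$, then $\cX_0\subset\cX(\xi)$ and \eqref{F-1} holds for some $\xi'\in\cX_0$.
This follows from the maximum principle on $\{\delta>2\}$,
since the poles lie in $\{\delta\le1\}$ and $F$ vanishes at infinity.
Using \eqref{nu-1}, we conclude that for these $x$ and every integer $i\ge0$
\begin{equation}\label{F-2}
|F(x)|\le Sr^{-\lambda}\,2^{i\lambda}\big(2^{i/K}c_1\nu_\xi\big)^M\quad\text{if }\delta(x)\ge2^{-i}r .
\end{equation}

Now let $x_0\in W_\xi$ with $\dist(x_0,Y)\ge\eta r$.
If $x_0\in\Omega$, then $r^\lambda\nu_\xi^{-M}|F(x_0)|\le a_\xi\nu_\xi^{-M}\le1$.
Assume therefore that $x_0\notin\overline\Omega$.
Then $2u\le|x_0-x_\xi|\le R_0u$, and $x_0$ is at distance at least $r>u$ from every point of $\partial\Omega$.

\smallskip

{\bf Case 1:} $\xi\in\cE$.
Call $\xi'\in\cX(\xi)\cap\cX_{j+K}$ \emph{heavy} if $\nu_{\xi'}>2\gamma\nu_\xi$.
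Since $\gamma\nu_\xi\ge1$, a heavy index has $\nu_{\xi'}-1>\gamma\nu_\xi$.
By \eqref{nu-2} there are at most $I$ heavy indices.
The obstacles will be the balls $B(\xi',\rho u)$ with $\xi'$ heavy. Note that $\rho u\ge4r'$.

We cut $F$ off at distance about $r'$ from $\Omega$, avoiding the poles. Let
$$
Z:=\{x\in\overline{B^*}\setminus\Omega:\delta(x)\ge7r'/4\}.
$$
At most $J$ poles lie within $r'/4$ of $Z$.
Hence $(0,r'/4)$ has an open subinterval of length $6w$ that contains none of the numbers $\dist(y,Z)$, $y\in Y$.
Let $t_0$ be its midpoint, and let $\chi$ be the indicator of $\{\dist(\cdot,Z)\le t_0\}$ mollified at scale $w$.
Then $\chi=1$ near $Z$, $\chi=0$ on $\Omega$, and $\chi$ is constant near each pole.
So $f:=\chi F$ satisfies
$$
\Delta f=\Lambda+g,\qquad g:=2\nabla\chi\cdot\nabla F+F\Delta\chi,
$$
where $\Lambda$ is supported on at most $J$ poles and has order at most $k$.

Let $x\in\supp\nabla\chi$. The ball $B(x,w)$ lies in $2B^*\cap\{\delta\ge r'\}$ and is at distance at least $w$ from $Y$.
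Also $|g(x)|\le cw^{-2}\sup_{B(x,w)}|F|$. Thus \eqref{F-2} with $i=K$ gives
$$
u^2|g(x)|\le M_1:=C_1Sr^{-\lambda}(2c_1\nu_\xi)^M,\qquad C_1:=c(u/w)^2T^\lambda .
$$
Suppose in addition that $x$ lies in $B^*$ and outside the obstacles.
Since $x\notin Z$, we have $\delta(x)<7r'/4$. So $B(x,w)$ lies in the layer $\{r'\le\delta\le2r'\}$.
Each of its points belongs to some $W_{\xi'}$ with $\xi'\in\cX_{j+K}$.
This $\xi'$ is not heavy, because $|x-\xi'|<4r'$. Now \eqref{F-1} gives
$$
u^2|g(x)|\le M_0:=C_1Sr^{-\lambda}(2\gamma\nu_\xi)^M .
$$
Finally, $f=0$ on $B(x_\xi,u)$, and $f(x_0)=F(x_0)$ since $x_0\in Z$.
Theorem~\ref{thm:three} and \eqref{gamma} yield
$$
r^\lambda\nu_\xi^{-M}|F(x_0)|\le C_2S\big((2\gamma)^\vartheta(2c_1)^{1-\vartheta}\big)^M\le C_22^{-M}S .
$$
The constant $C_2$ depends only on $d,\alpha,k$ and the parameters in (1)--(4), and not on $M$.
We now fix $M\ge1/\tau$ with $C_22^{-M}\le1/2$. From here on constants may depend on $M$.

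\smallskip

{\bf Case 2:} $\xi\notin\cE$.
Now $\nu_\xi\le C$. By \eqref{F-2},
$|F|\le CSr^{-\lambda}(1+r/\delta)^{\lambda+M}$ at the points of $2B^*\setminus\partial\Omega$ at distance at least $w$ from $Y$.
Apply \eqref{submean} with $t=\kappa/(\lambda+M)$ on balls of radius $r'/2$, and use \eqref{porous}. This gives
\begin{equation}\label{F-3}
|F(x)|\le CSr^{-\lambda}\quad\text{if } x\in\tfrac32B^*,\ \dist(x,Y)\ge r' .
\end{equation}

Since $\xi$ is $T$-simple, all poles in $2B^*$ lie in a ball $B(z,r')$, $z\in\partial\Omega$.
Take a smooth cutoff $\chi$ that equals $1$ on $B^*\setminus B(z,4r')$,
vanishes on $B(z,3r')$ and outside $\frac54B^*$, and has $|\nabla^i\chi|\le Cr^{-i}$, $i\le2$.
Then $f:=\chi F$ is smooth, and $\Delta f=0$ on $B^*$ outside the single obstacle $B(z,\rho u)$.
By \eqref{F-3} and the gradient estimate, $u^2|\Delta f|\le CSr^{-\lambda}$ everywhere.

The ball $B(x_\xi,u)$ is covered by sets $W_{\xi'}\cap\Omega$ with $\xi'\in\cX(\xi)$ and $r_{\xi'}\sim r$.
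For these $a_{\xi'}\le\nu_{\xi'}^{1/\tau}\le C$ by \eqref{nu-1}. Hence $|f|\le Cr^{-\lambda}$ on this ball.
Theorem~\ref{thm:three} with $M_0=Cr^{-\lambda}$ and $M_1=C(1+S)r^{-\lambda}$ gives
$$
r^\lambda\nu_\xi^{-M}|F(x_0)|\le r^\lambda|f(x_0)|\le C(1+S)^{1-\vartheta}.
$$

\smallskip

Altogether $S\le\max\{1,S/2,C(1+S)^{1-\vartheta}\}$, and therefore $S\le C$.
Now \eqref{F-3} shows that $b_\xi\le C$ for $\xi\notin\cE$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:Bernstein}}

It remains to show that the numbers $b_\xi$ decay away from a set of $O(n)$ indices.
Let $T_1\ge2$ and $T_2\ge16T_1$ be powers of $2$, to be chosen below.
Let $\cE'$ consist of $\cE$, the indices that are not $8T_2$-simple, and the indices with $r_\xi>1/T_2$.
By Lemma~\ref{lem:count}, $\#\cE'\le Cn$.
To each $\xi\notin\cE'$ we assign one or two indices $\xi^\pm$. Write $r:=r_\xi$.

\smallskip

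{\bf Type 1:} $B(\xi,4T_1r)$ contains no pole.
Let $\xi^+$ be an index nearest to $\xi$ with $r_{\xi^+}=T_1r$.
The ball $\{|x-\xi|\le3r\}$ lies in the set that defines $b_{\xi^+}$. Hence
\begin{equation}\label{type-1}
b_\xi^\tau\le T_1^{-\lambda\tau}b_{\xi^+}^\tau .
\end{equation}
An index is assigned in this way at most $cT_1^d$ times.
Since $\lambda\tau>d$, we can fix $T_1$ with $cT_1^{d-\lambda\tau}\le1/4$.

\smallskip

{\bf Type 2:} $B(\xi,4T_1r)$ contains a pole.
Put $r^\pm:=T_2^{\pm1}r$.
By \eqref{simple} there is $z\in\partial\Omega$ such that all poles in $B(\xi,8r^+)$ lie in $B(z,r^-/8)$.
Then $|z-\xi|\le5T_1r$. Let $\xi^\pm$ be indices nearest to $z$ with $r_{\xi^\pm}=r^\pm$.

The shell $\{\frac32r^\pm\le|x-z|\le2r^\pm\}$ lies in the set that defines $b_{\xi^\pm}$,
and there are no poles between the two shells.
The set that defines $b_\xi$ lies in $\{r/2\le|x-z|\le8T_1r\}$.
Lemma~\ref{lem:annulus}, with center $z$, $t_1=\frac32r^-$, and $t_2=\frac32r^+$, gives
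\begin{equation}\label{type-2}
b_\xi^\tau\le c(T_1/T_2)^{\eps_1\tau}\big(b_{\xi^+}^\tau+b_{\xi^-}^\tau\big).
\end{equation}
An index occurs as $\xi^-$ at most $cT_1^d$ times, because $|\xi-\xi^-|\le6T_1r$.
The same bound holds for $\xi^+$.
Indeed, $B(\xi^+,2r^+)$ contains a pole, and $\xi$ is within $6T_1r$ of every pole in this ball.
We fix $T_2$ so large that, when \eqref{type-2} is summed over $\xi$,
each $b_\zeta^\tau$ appears on the right with total coefficient at most $1/4$.

\smallskip

The sum $\Sigma:=\sum_{\xi\notin\cE'}b_\xi^\tau$ is finite, since $F$ is bounded near $\partial\Omega$ and $\lambda\tau>d$.
At most $Cn$ indices $\xi\notin\cE'$ have an assigned index in $\cE'$.
For these we use $b_\xi\le C$ from Proposition~\ref{prop:key}.
For the others we use \eqref{type-1} or \eqref{type-2}.
We obtain $\Sigma\le Cn+\Sigma/2$, and so $\Sigma\le Cn$.

Let $\cE''$ be the union of the sets $\cE'$ over all $\beta$ with $|\beta|=k$.
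Then $\sum_{\xi\notin\cE''}a_\xi^\tau\le Cn$.
By \eqref{large}, $\sum_{\xi\in\cE''}a_\xi^\tau\le\#\cE''+cn\le Cn$.
This proves \eqref{bernstein-seq}. \qed

\section{Characterization of the rates of approximation}\label{s7}

In this section $X$ is any of the spaces in \S\ref{s3_2}, with parameters $p$ and $\alpha$, and
$$
\sigma>0,\qquad 1/\tau=\sigma+1/p,\qquad 0<q\le\infty .
$$
For $Y\subset\Omega^e$ let $E_n(U;Y)_X$ be the distance in $X$ from $U$ to the potentials in $\cN_n$ with poles in $Y$.

\subsection{The direct theorem}

\begin{thm}\label{thm:Jackson}
Let $Y$ be $m$-sparse and $\eps_0$-dense, with $\eps_0$ from Theorem~\ref{thm:atoms}.
Then $\cB^\alpha_{\tau,q}\subset X$ and
$$
\|U\|_X+\big\|\{2^{j\sigma}E_{2^j}(U;Y)_X\}_{j\ge0}\big\|_{\ell^q}\le C\|U\|_{\cB^\alpha_{\tau,q}} .
$$
In particular, $E_{n,m}(U)_X\le Cn^{-\sigma}\|U\|_{\cB^\alpha_{\tau,q}}$.
Exceptional values of $\alpha$ are allowed here.
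\end{thm}

\begin{proof}
Write $U=\sum t_\xi\theta_\xi$ as in Theorem~\ref{thm:atoms}.
If $p<\infty$, put $\tilde t:=t$. If $X=\BMO$, put
$$
\tilde t_\zeta:=\sum_{\xi:\ r_\xi\le r_\zeta,\ |\xi-\zeta|\le2r_\zeta}(r_\xi/r_\zeta)^{d-1}t_\xi .
$$
The part of this matrix with $r_\xi=2^{-i}r_\zeta$ has at most $c2^{i(d-1)}$ entries in a row and at most $c$ in a column.
So its norm on $\ell^u$, $0<u<\infty$, is at most $c2^{-i(d-1)\min\{1,1/u\}}$.
Thus in all cases $\|\tilde t\|_{\ell^{\tau,q}}\le c\|U\|_{\cB^\alpha_{\tau,q}}$.

Let $G_n$ be the sum of the $n-1$ terms $t_\xi\theta_\xi$ with the largest $\tilde t_\xi$.
It has at most $cmn$ poles, all in $Y$, and $G_1=0$. We claim that, with $p_*:=\min\{1,p\}$,
\begin{equation}\label{tail}
\|U-G_{2^j}\|_X\le c\Big(\sum_{i\ge j}\big(2^{i/p}\tilde t^*_{2^i}\big)^{p_*}\Big)^{1/p_*},\quad j\ge0 .
\end{equation}
The theorem follows from \eqref{tail} by the discrete Hardy inequality \cite[Chapter~2]{DL}.
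For $p<\infty$ we get \eqref{tail} by applying Lemma~\ref{lem:X}(2) to the blocks of terms with ranks in $[2^i,2^{i+1})$.

Let $X=\BMO$. Put $V:=U-G_n$ and $h:=\tilde t^*_n$. All terms of $V$ have $t_\xi\le\tilde t_\xi\le h$.
By Lemma~\ref{lem:synthesis}, $\sup_{B_0}|V|\le ch$.
Summing \eqref{molecule} level by level, we find
\begin{equation}\label{far}
\sum_{\xi:\ r_\xi+|x-\xi|\ge r}|\nabla\theta_\xi(x)|\le c/r,\quad x\in\Omega,\ r>0 .
\end{equation}
With $r=\delta(x)$ this gives $\delta|\nabla V|\le ch$.

Fix $z\in\partial\Omega$ and $r>0$.
Let $\cY$ be the set of indices of terms of $V$ with $r_\xi\le r$ and $|\xi-z|\le2r$.
Going from larger to smaller radii, select a maximal disjoint family of balls $B(\zeta,r_\zeta)$, $\zeta\in\cY$.
For every $\xi\in\cY$ some selected $\zeta$ has $r_\zeta\ge r_\xi$ and $|\xi-\zeta|\le2r_\zeta$. Hence
$$
\sum_{\xi\in\cY}t_\xi\int_\Omega|\nabla\theta_\xi|
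\le c\sum_{\xi\in\cY}t_\xi r_\xi^{d-1}
\le c\sum_{\zeta\text{ selected}}\tilde t_\zeta r_\zeta^{d-1}\le chr^{d-1}.
$$
On $B(z,r)$ the other terms of $V$ are covered by \eqref{far}.
So $\int_{B(z,r)\cap\Omega}|\nabla V|\le chr^{d-1}$.
Together with $\delta|\nabla V|\le ch$ this gives $\|V\|_{\BMO}\le ch$, which implies \eqref{tail}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\alpha$ be non-exceptional.
There is $m_0$, depending on $\Omega,X,\sigma,q$, such that for every $m\ge m_0$ and every harmonic function $U$ on $\Omega$
\begin{equation}\label{main}
C^{-1}\|U\|_{\cB^\alpha_{\tau,q}}
\le\|U\|_X+\big\|\{2^{j\sigma}E_{2^j,m}(U)_X\}_{j\ge0}\big\|_{\ell^q}
\le C\|U\|_{\cB^\alpha_{\tau,q}} .
\end{equation}
The first inequality holds for all $m\ge1$.
Both remain true with $E_{2^j}(U;Y)_X$ in place of $E_{2^j,m}(U)_X$, for any $m$-sparse and $\eps_0$-dense set $Y$.
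\end{thm}

For $X=H^p$ and $q=\tau$ this is \eqref{char-0}.
For $q=\infty$ it says that $E_{n,m}(U)_X=O(n^{-\sigma})$ if and only if $\#\{\xi:a_\xi(U)>t\}=O(t^{-\tau})$.

\begin{proof}
Choose $m_0$ so that an $\eps_0$-dense and $m_0$-sparse set exists.
We have $E_{n,m}(U)_X\le E_n(U;Y)_X$ for $m$-sparse $Y$.
In view of Theorem~\ref{thm:Jackson}, only the first inequality in \eqref{main} remains to be proved.
We follow the usual scheme \cite[Chapter~7]{DL}.

Fix $\tau_1<\min\{1,\tau\}$. By Remark~\ref{rem:k} we may assume that \eqref{cond-k} holds for $\tau_1$.
Let $U\in X$. Put $G_{-1}:=0$ and $e_{-1}:=\|U\|_X$. For $j\ge0$ choose $G_j\in\cN_{2^j,m}$ with
$$
\|U-G_j\|_X\le e_j:=E_{2^j,m}(U)_X+2^{-j(\sigma+1)}\|U\|_X .
$$
Then $e_i\le2e_{i-1}$ and $G_i-G_{i-1}\in\cN_{2^{i+1},2m}$. Theorem~\ref{thm:Bernstein} gives
$$
\|a(G_j)\|_{\ell^{\tau_1}}^{\tau_1}\le C\sum_{i=0}^j\big(2^{i(1/\tau_1-1/p)}e_{i-1}\big)^{\tau_1}.
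$$
Since $a(U)\le a(U-G_j)+a(G_j)$, Lemma~\ref{lem:X}(1) yields
$a(U)^*_{2^{j+1}}\le c2^{-j/p}e_j+2^{-j/\tau_1}\|a(G_j)\|_{\ell^{\tau_1}}$. Hence
$$
2^{j/\tau}a(U)^*_{2^{j+1}}
\le c2^{j\sigma}e_j
+C\Big(\sum_{i=0}^j\big[2^{-(j-i)(1/\tau_1-1/\tau)}2^{i\sigma}e_{i-1}\big]^{\tau_1}\Big)^{1/\tau_1}.
$$
Take $\ell^q$ quasi-norms and apply the discrete Hardy inequality.
Since also $\sup_{B_0}|U|+a(U)_1^*\le c\|U\|_X$, the proof is complete.
\end{proof}

\subsection{Sharpness}\label{s7_3}

We next show that unrestricted poles give no better rate on the Besov class.

\begin{thm}\label{thm:sharp}
For every $\alpha$, exceptional or not,
$$
\sup\big\{E_n(U)_X:\|U\|_{\cB^\alpha_{\tau,q}}\le1\big\}\sim n^{-\sigma},\quad n\ge1 .
$$
\end{thm}

\begin{proof}
The upper bound is contained in Theorem~\ref{thm:Jackson}.
For the lower bound we use that, for $i\ge1$,
\begin{equation}\label{lower}
\sup_{B(x,r/(2A))}|\partial_1^i\Gamma(\cdot-y)|\ge c(i)\,r^{2-d-i}\quad\text{if}\quad r/A\le|x-y|\le2r .
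\end{equation}
This follows from homogeneity and compactness, since $\partial_1^i\Gamma$ is real analytic off the origin and not identically zero.

Choose $z_1,\dots,z_{2n}\in\partial\Omega$ and $t>0$ so that the balls $B(z_i,2t)$ are disjoint and miss $B_0$.
For large $j$ let $\xi_i\in\cX_j$ be nearest to $z_i$, and put
$$
U:=\sum_{i=1}^{2n}u_i,\qquad u_i:=r_j^{L+d-2-\alpha}\,\partial_1^L\Gamma(\cdot-y_{\xi_i}).
$$
Each $u_i$ is $c$ times a molecule, so $\|U\|_{\cB^\alpha_{\tau,q}}\le cn^{1/\tau}$.
Put $B_i:=B(x_{\xi_i},r_j/(2A))$.
By \eqref{lower}, $r_j^\lambda\sup_{B_i}|\nabla^ku_i|\ge c$.
For $i'\ne i$ we have $r_j^\lambda\sup_{B_i}|\nabla^ku_{i'}|\to0$ as $j\to\infty$.

Let $G\in\cN_n$ satisfy $\|U-G\|_X\le n^{1/p}$. Then $\sup_{B_0}|G|\le C(n)$.
At least $n$ of the balls $B(z_i,2t)$ contain no pole of $G$.
For these $i$, Proposition~\ref{prop:remez} with $B_0$ as the unit ball gives $|G|\le C(n,t)$ on $B(z_i,3t/2)$.
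Hence $r_j^\lambda\sup_{B_i}|\nabla^kG|\to0$ as $j\to\infty$, uniformly in $G$.
So for a large $j$, independent of $G$, at least $n$ indices $\xi$ have $a_\xi(U-G)\ge c$.
By Lemma~\ref{lem:X}(1), $\|U-G\|_X\ge cn^{1/p}$. Thus $E_n(U)_X\ge cn^{1/p}$.
\end{proof}

We close with two examples that explain the hypotheses of Theorem~\ref{thm:Bernstein}. They are not used elsewhere.

\begin{rem}
Let $\alpha=d-2+i$ be exceptional, and let $G:=\partial_1^i\Gamma(\cdot-y_\xi)$ with $\xi\in\cX_j$, $j\ge1$.
This function is a limit of elements of $\cN_{i+1,i+1}$, uniformly near $\overline\Omega$.
Applying \eqref{lower} at the scales $r_0,\dots,r_j$, we find at least $cj$ indices $\zeta$ with $a_\zeta(G)\ge c$.
On the other hand $\|G\|_X\le cj^{1/p}$.
In the three cases of \S\ref{s3_2} this follows by integrating the bounds
$$
(\cM G(z))^p\le c|z-y_\xi|^{1-d},\qquad
\delta|\nabla G|^2\le c|x-y_\xi|^{-1},\qquad
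\sum_{i'\le l}|\nabla^{i'}G|^p\le c|x-y_\xi|^{-d};
$$
case (b) occurs only for $d=2$.
Since $\tau<p$, the Bernstein inequality fails already for $n=m=i+1$.
\end{rem}

\begin{rem}
For $d\ge3$ the constant in \eqref{Bernstein-0} must depend on $m$.
This is seen by merging poles along a circle, as in \cite[Remark~4.4.1]{N}.
Let $\Omega=B(0,1/2)$, $e=(0,\dots,0,1)$, and $1<p<\infty$. The function
$$
G_N(x):=(x_1+ix_2)^N|x-e|^{2-d-2N}
$$
is a multiple of $(\partial_1+i\partial_2)^N\Gamma(x-e)$.
Hence it is a limit of potentials with $2N+1$ poles on a shrinking circle about $e$.
Inversion about $e$ shows that $|x_1+ix_2|/|x-e|^2$ attains its maximum over $\overline\Omega$ on a circle in $\partial\Omega$.
It falls off quadratically along $\partial\Omega$ and linearly inward.
Normalize $\max_{\overline\Omega}|G_N|=1$. Then $\|G_N\|_{H^p}\le cN^{-(d-2)/(2p)}$.
Differentiation in the angle of $x_1+ix_2$ gives $a_\xi(G_N)\ge cN^{-(d-1)/p}$
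for $cN^{d/2}$ indices with $r_\xi\sim1/N$ within $N^{-1/2}$ of that circle.
So $\|G_N\|_{B^s_\tau}/\|G_N\|_{H^p}\ge cN^{\sigma d/2}$, which is not $O(N^\sigma)$.
\end{rem}

\section{Proofs of the technical lemmas}\label{s8}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
This is a counting argument of the kind used for well separated pair decompositions \cite{CK}.
Let $Y'$ consist of the points $y\in Y$ together with a nearest boundary point $y'$ for each of them.
Then $\#Y'\le2n$ and $\operatorname{diam}Y'\le3$.
Choose increasing sets $Y'_i\subset Y'$, $i\ge-2$, where $Y'_i$ is maximal $2^{-i}$-separated.
For $v\in Y'$ let $i(v)$ be the first $i$ with $v\in Y'_i$.

Let $\xi$ be not $T$-simple, and put $r:=r_\xi$.
Then there is $y\in Y\cap B(\xi,Tr)$, and $y'\in B(\xi,2Tr)$.
Since \eqref{simple} fails for $z=y'$, some $y_1\in Y\cap B(\xi,Tr)$ has $|y_1-y'|\ge r/T$.
Take $i$ with $r/(8T)<2^{-i}\le r/(4T)$.
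The points of $Y'_i$ nearest to $y_1$ and to $y'$ are distinct and lie in $B(\xi,3Tr)$.
Call them $v$ and $v'$, labeled so that $i(v)\ge i(v')$. Both belong to $Y'_{i(v)}$, and so
$$
r/(8T)<2^{-i(v)}\le|v-v'|\le6Tr,\qquad |\xi-v|\le3Tr .
$$
For a given $v\in Y'$ at most $c(d,T)$ indices $\xi$ satisfy these conditions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $\xi'\in\cX(\xi)$ and $\zeta\in\cX$. Write $r:=r_\xi$, $r':=r_{\xi'}$, and $D':=D(\xi',\zeta)$.
Then $D(\xi,\zeta)\le4Rr+D'\le5R\max\{r,D'\}$ and $D'\ge r'$. Hence
$$
\frac{\omega^{(d+1,1/K)}_{\xi',\zeta}}{\omega^{(d+1,1/K)}_{\xi,\zeta}}
\le(5R)^{d+2}\Big[\Big(\frac{r'}{r}\Big)^{d+1}+\Big(\frac{r'}{D'}\Big)^{d+1}\Big(\frac r{r'}\Big)^{1/K}\Big].
$$
As $r'\le4Rr$ and $r'\le D'$, this proves \eqref{nu-1}.

Now let $\xi'$ run over $\cX(\xi)\cap\cX_{j+K}$.
There are at most $c(d,R)2^{Kd}$ such indices, and $r'/r=2^{-K}$.
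So the first terms in the bracket add up to at most $c(d,R)$.
In the second term $(r/r')^{1/K}=2$, and $\sum_{\xi'\in\cX_{j+K}}(r'/D')^{d+1}\le c(d)$.
Thus the sum of the ratios is at most $c(d,R)$ for every $\zeta$, which proves \eqref{nu-2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:annulus}]
Differentiating the Laurent expansion of $G$, we get $F=\sum_iF_i$,
where $F_i$ is harmonic and homogeneous of degree $i$, and either $i\ge0$ or $i\le2-d-k$.
There is no logarithmic term, since $k\ge1$.
For $i\ge0$ we have $\lambda+i>0$. For $i=2-d-k-l$, $l\ge0$, we have $\lambda+i=\alpha-(d-2+l)\ne0$.
So $\eps_1:=\min_i|\lambda+i|>0$.

The component of degree $l$ of $F(t\,\cdot)$ in spherical harmonics is $t^lF_l+t^{2-d-l}F_{2-d-l}$,
where the second term is absent if $l<k$.
Solving for the two terms from the radii $t$ and $4t/3$, we obtain
$$
t^{\lambda+i}\|F_i\|_{L^2(\mathbb S^{d-1})}\le c\,\Phi(t),\qquad t\in\{t_1,t_2\},
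$$
with $c$ independent of $i$.
Also $\|F_i\|_{L^\infty(\mathbb S^{d-1})}\le c(1+|i|)^d\|F_i\|_{L^2(\mathbb S^{d-1})}$.
We use $t=t_2$ if $\lambda+i>0$ and $t=t_1$ if $\lambda+i<0$. For $2t_1\le|x|\le t_2/2$ this gives
$$
|x|^\lambda|F_i(x)|\le c(1+|i|)^d2^{-|\lambda+i|}
\Big[\Big(\frac{t_1}{|x|}\Big)^{\eps_1}\Phi(t_1)+\Big(\frac{|x|}{t_2}\Big)^{\eps_1}\Phi(t_2)\Big].
$$
Summation over $i$ completes the proof.
\end{proof}

\end{document}
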